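# HILBERT MODULAR FORMS: THE SHARP ORDINARY BOX AND THE SERRE–KATZ COMPARISON IN ALL WEIGHTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every totally real field and every prime $p$, we find the smallest box of weights containing the filtrations of the non-constant ordinary Hilbert modular forms mod $p$. Theta series attain its two extreme vertices. We also determine the $p$-adic weights in which every Katz $p$-adic Hilbert modular form is a limit of classical forms, and we compute the defect in all other weights. The two notions of $p$-adic form do not always agree.

## 1. Introduction

This paper sharpens two theorems of Andreatta and Goren [AG]. Its aims are:

(i) to find the optimal box of weights for ordinary Hilbert modular forms in characteristic $p$, with no restriction on ramification;

(ii) to decide, for each $p$-adic weight, whether the $p$-adic modular forms of Serre and of Katz are the same.

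The upper bound in (i) follows the method of Serre [Se] and [AG, §18]. We carry it out on the Pappas–Rapoport model, using the partial Hasse invariants of Reduzzi–Xiao [RX] and the operators of Diamond [Di1–3]. The lower bound is due to Diamond–Kassaei [DK] and Diamond–Sasaki [DS], the latter using an idea of [DDW]. Our proof of optimality is suggested by the classical link between quaternionic theta series and elliptic forms of weight $p+1$. For (ii) we use the affineness of the ordinary locus, as in [AG, §11] and in Hida's work.

Let $L$ be totally real of degree $g>1$. The embeddings of $L$ above a prime $\mathfrak p\mid p$ fall into $f_\mathfrak p$ blocks of size $e_\mathfrak p$. Let $b$ be the weight equal to
$$(2,\dots,2,p+1)$$
on every block. Write $\mathbf 1$ for parallel weight one, $\le$ for the entrywise order, and $k_\mathfrak p$ for the part of a weight $k$ above $\mathfrak p$. The filtration $\Phi(f)$ of a form $f$ mod $p$ is the least weight in which its $q$-expansion occurs. Ordinary forms are defined in 4.1; they include all $U$-eigenforms with non-zero eigenvalue. All levels are prime to $p$.

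**Theorem A.**

1. *If $f$ is non-constant and ordinary at $\mathfrak p$, then $\mathbf 1_\mathfrak p\le\Phi(f)_\mathfrak p\le b_\mathfrak p$.*
2. *The weight $b$, and every weight $k$ with $\mathbf 1\le k\le b-\mathbf 1$, is the filtration of an ordinary form. So the box in (1) is optimal for every $L$ and $p$.*
3. *Suppose $L_\mathfrak p=\mathbf Q_p$, or $\mathfrak p$ has residue field $\mathbf F_2$. Then the vectors $\Phi(f)_\mathfrak p$ in (1) are exactly the points of the box in the Diamond–Kassaei cone.*

The weights of [AG] are the sums $a_{\mathfrak p,i}$ over the blocks. For them the optimal range is therefore
$$e_\mathfrak p\le a_{\mathfrak p,i}\le 2e_\mathfrak p+p-1 .$$
For unramified $p$ the upper bound is that of [AG, 18.15]. For ramified $p$, the inequality [AG, 18.14] gives $e_\mathfrak p(p+1)$. The bound $p+1$ stated in the arXiv version fails in that case; see 6.5.

There are related results. Hida's control theorem [Hi] produces ordinary cusp forms in small regular weights, and Corollary 4.3 should be compared with it. For eigenforms with irreducible Galois representation, [DS] gives a weight between $\mathbf 2$ and $b$ in which the eigenvalues occur up to twist. Neither statement places the filtration itself in the box, since dividing by a Hasse invariant can increase an entry of the weight. For unramified $p$, Kansal, Levin and Savitt [KLS] study the Galois representations of forms whose weights lie in this box.

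For the $p$-adic results, fix a level $\mu_N$ with $N\ge4$. Let $E$ be the group of units congruent to $1$ mod $N$, and let $\Gamma=(O_L\otimes\mathbf Z_p)^\times$. Serre forms have weights in the closure $\widehat{\mathbb X}$ of the algebraic characters of $\Gamma$. Let $\mathcal P$ be the closure of the powers of the norm. By [AG, 11.12], Serre and Katz forms agree for cusp forms, for algebraic weights and for weights in $\mathcal P$. Call $\chi\in\widehat{\mathbb X}$ *exceptional* if $\chi\notin\mathcal P$ and $\chi(E)=1$.

**Theorem B.** *Serre and Katz forms of weight $\chi\in\widehat{\mathbb X}$ agree if and only if $\chi$ is not exceptional. In an exceptional weight the Serre forms are exactly the cusp forms. Their codimension is the number of cusps on whose unit group $\chi$ is trivial, and this number is positive.*

Exceptional weights exist already for $L=\mathbf Q(\sqrt5)$, $p=11$, $N=4$. In §8 we list them all, under a condition implied by Leopoldt's conjecture. We prove that condition when only one prime lies above $p$, and in most cases with two.

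Two things are not proved here: Theorem A(3) for arbitrary $\mathfrak p$, and the condition of §8 for arbitrary $L$. Theorems A and B depend on neither.

**Contents.** 1. Introduction. 2. Notations. 3. The operators $\Theta$, $V$ and $U$. 4. Filtrations of ordinary forms. 5. The filtration of a product. 6. Theta series. 7. Serre's and Katz's $p$-adic modular forms. 8. The exceptional weights.

## 2. Notations

**2.1. Embeddings and weights.** Put $O=O_L$ and $\mathbf F=\overline{\mathbf F}_p$. Fix embeddings of $\overline{\mathbf Q}$ in $\mathbf C$ and $\overline{\mathbf Q}_p$. A subscript $(p)$ means $\otimes\,\mathbf Z_{(p)}$, and $\mathbf A^p$ is the ring of finite adeles of $L$ away from $p$.

Let $\Sigma=\coprod_{\mathfrak p\mid p}\Sigma_\mathfrak p$ be the set of embeddings of $L$. Number $\Sigma_\mathfrak p$ by pairs $(i,j)$, with $i\in\mathbf Z/f_\mathfrak p$ and $1\le j\le e_\mathfrak p$, so that $(i,j)$ induces the $p^i$-th power of a fixed embedding $O/\mathfrak p\to\mathbf F$. Call $\theta=(i,j)$ *last* if $j=e_\mathfrak p$. Let $\sigma(i,j)$ be $(i+1,1)$ if $(i,j)$ is last, and $(i,j+1)$ otherwise. Put $n_\theta=p$ if $j=1$, and $n_\theta=1$ otherwise.

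With $\delta_\theta$ the standard basis of $\mathbf Z^\Sigma$, define
$$h_\theta=n_\theta\delta_{\sigma^{-1}\theta}-\delta_\theta,\qquad b_\theta=n_{\sigma\theta}+1,\qquad \varphi_\mathfrak p(k)=k+\sum_{\theta\in\Sigma_\mathfrak p}k_\theta h_\theta .$$
Write $k\preceq k'$ if $k'-k\in\sum_\theta\mathbf Z_{\ge0}h_\theta$.

**2.2. Lemma.** *Every weight can be written uniquely as $k=\sum w_\theta(k)h_\theta$ with $w_\theta(k)\in\mathbf Q$. Moreover:*

1. *$k_\theta=n_{\sigma\theta}w_{\sigma\theta}(k)-w_\theta(k)$. In particular $b-\mathbf 2=\sum h_\theta$ and $\varphi_\mathfrak p(\mathbf 1)_\mathfrak p=(b-\mathbf 1)_\mathfrak p$.*
2. *If $k_\mathfrak p\ge0$ and $k_\mathfrak p\ne0$, then $w_\theta(k)>0$ for all $\theta\in\Sigma_\mathfrak p$.*
3. *$\varphi_\mathfrak p$ is injective and preserves $\preceq$. Its image consists of the $k$ with $p\mid k_\theta$ for all last $\theta\in\Sigma_\mathfrak p$.*

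*Proof:* Work in $\mathbf Q^{\Sigma_\mathfrak p}$, and put $\varphi=\varphi_\mathfrak p$ and $d=e_\mathfrak pf_\mathfrak p$. Then $\varphi(\delta_\theta)=n_\theta\delta_{\sigma^{-1}\theta}$, so $h_\theta=(\varphi-1)\delta_\theta$ and $\varphi^d=p^{f_\mathfrak p}$. Hence
$$(\varphi-1)^{-1}=(p^{f_\mathfrak p}-1)^{-1}(1+\varphi+\dots+\varphi^{d-1}),$$
and all entries of this matrix are positive. This proves the first assertion and (2). The rest follows from the definitions and $\varphi(h_\theta)=n_\theta h_{\sigma^{-1}\theta}$. ∎

## 3. The operators $\Theta$, $V$ and $U$

We collect the known results that we need and deduce an inequality for $U_\mathfrak p$.

**3.1. Modular forms.** Let $\mathfrak a$ be a fractional ideal and $N$ a large integer prime to $p$. Consider the Pappas–Rapoport moduli scheme over $\mathbf F$ with full level $N$. Let $X_N(\mathfrak a)$ be its component through the cusp at infinity whose $q$-expansions are indexed by $N^{-1}\mathfrak a$. These smooth varieties form an étale tower, on which $\mathrm{SL}_2(\mathbf A^p)$ acts.

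They carry line bundles $\omega^k=\bigotimes\omega_\theta^{k_\theta}$ and partial Hasse invariants $H_\theta$ of weight $h_\theta$, with constant non-zero $q$-expansions [RX], [Di1]. Let $M_k(\mathfrak a)$ be the space of $q$-expansions $\sum_{\nu\in\mathfrak a_{(p)}}a_\nu q^\nu$ of sections of $\omega^k$, over all $N$. Put $M(\mathfrak a)=\bigcup_kM_k(\mathfrak a)$.

For totally positive $\alpha\in L$, rescaling the polarization module gives isomorphisms
$$M_k(\mathfrak a)\cong M_k(\alpha\mathfrak a),\qquad f(q)\mapsto f(q^\alpha).$$
Define
$$U_\mathfrak pf=\sum_{\nu\in\mathfrak p\mathfrak a_{(p)}}a_\nu q^\nu .$$

**3.2. Recall.** We use the following results.

(a) Each non-zero $f\in M(\mathfrak a)$ has a *filtration* $\Phi(f)=\Phi_\mathfrak a(f)$, such that $f\in M_k(\mathfrak a)$ if and only if $\Phi(f)\preceq k$. It is the weight of the representative of $f$ divisible by no $H_\theta$. See [AG, §§7–8], [DK], [Di1].

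(b) The filtration lies in the cone defined by $n_\theta k_\theta\ge k_{\sigma^{-1}\theta}$ for all $\theta$ [DK]. If $f$ is not constant, then $\Phi(f)\ge\mathbf 1$ [DS, §4].

(c) Let $\theta\in\Sigma_\mathfrak p$ be last. Identify $\mathfrak a_{(p)}/\mathfrak p\mathfrak a_{(p)}$ with $O/\mathfrak p$, and let $\bar\theta$ be the induced map to $\mathbf F$. There is an operator
$$\Theta_\theta:M_k(\mathfrak a)\to M_{k+h_\theta+2\delta_\theta}(\mathfrak a),\qquad \sum a_\nu q^\nu\mapsto\sum\bar\theta(\nu)a_\nu q^\nu .$$
If $f\neq0$ and $\Theta_\theta f=0$, then $p\mid\Phi(f)_\theta$. See the first theorem in the introduction of [Di1].

(d) $M_k(\mathfrak p\mathfrak a)$ is the space of series in $M_{\varphi_\mathfrak p(k)}(\mathfrak a)$ supported on $\mathfrak p\mathfrak a_{(p)}$. The inclusion is the operator $V_\mathfrak p$. See the second theorem there.

(e) If $k_\mathfrak p\ge\mathbf 1_\mathfrak p$ and $k_\mathfrak p\ne\mathbf 1_\mathfrak p$, then $U_\mathfrak pM_k(\mathfrak a)\subset M_k(\mathfrak p\mathfrak a)$. Indeed, the Hecke operator $T_\mathfrak p$ of [Di2, §5.4] is defined in weight $k$. By [Di3, Prop. 6.8.1] it acts on $q$-expansions as $U_\mathfrak p$ plus a term divisible by $\prod_{\theta\in\Sigma_\mathfrak p}\theta(\varpi_\mathfrak p)^{k_\theta-1}$, where $\varpi_\mathfrak p$ is a uniformizer. This term is zero in $\mathbf F$.

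Most of these references use adelic Hilbert modular varieties. By Chevalley's theorem on units [Che], our tower is cofinal with a tower of their components, and a form on one component extends by zero. So they apply here.

**3.3. Lemma.** *Let $0\ne f\in M(\mathfrak a)$ be supported on $\mathfrak p\mathfrak a_{(p)}$. Then $f\in M(\mathfrak p\mathfrak a)$ and $\Phi_\mathfrak a(f)=\varphi_\mathfrak p(\Phi_{\mathfrak p\mathfrak a}(f))$.*

*Proof:* By 3.2(c) and 2.2(3), $\Phi_\mathfrak a(f)=\varphi_\mathfrak p(k)$ for some $k$. By 3.2(d), $f\in M_k(\mathfrak p\mathfrak a)$, so $k'=\Phi_{\mathfrak p\mathfrak a}(f)$ satisfies $k'\preceq k$. By 3.2(d) again, $\varphi_\mathfrak p(k)\preceq\varphi_\mathfrak p(k')$. Hence $k=k'$. ∎

**3.4. Proposition.** *If $f\in M(\mathfrak a)$ and $U_\mathfrak pf\ne0$, then $U_\mathfrak pf\in M(\mathfrak p\mathfrak a)$ and*
$$\varphi_\mathfrak p\bigl(\Phi_{\mathfrak p\mathfrak a}(U_\mathfrak pf)\bigr)\preceq\Phi_\mathfrak a(f)+\sum_{\theta\in\Sigma_\mathfrak p}b_\theta h_\theta .$$

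*Proof:* Taking the product over the last $\theta\in\Sigma_\mathfrak p$, we have $U_\mathfrak pf=f-\prod\Theta_\theta^{p-1}f$. Since $(p-1)\sum_{\rm last}\delta_\theta=\sum_{\Sigma_\mathfrak p}h_\theta$, this product raises the weight by
$$(p-1)\sum_{\rm last}(h_\theta+2\delta_\theta)=\sum_{\Sigma_\mathfrak p}b_\theta h_\theta .$$
Now apply 3.3. ∎

## 4. Filtrations of ordinary forms

**4.1. Definition.** A form $f=\sum a_\nu q^\nu\in M(\mathfrak a)$ is *ordinary at $\mathfrak p$* if
$$a_{\alpha\nu}=\lambda a_\nu\quad\text{for all }\nu\in\mathfrak a_{(p)},$$
for some $\lambda\in\mathbf F^\times$ and some totally positive $\alpha\in\mathfrak p$ divisible only by primes above $p$. It is *ordinary* if it is ordinary at every $\mathfrak p\mid p$. The ordinary eigenforms of [AG] are the case $\alpha=p$.

**4.2. Theorem.** *If $f$ is non-constant and ordinary at $\mathfrak p$, then $\mathbf 1_\mathfrak p\le\Phi(f)_\mathfrak p\le b_\mathfrak p$.*

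*Proof:* Write $\alpha O=\mathfrak p_1\cdots\mathfrak p_n$. Put $f_0=f$ and
$$f_i=U_{\mathfrak p_i}f_{i-1}\in M(\mathfrak p_1\cdots\mathfrak p_i\mathfrak a),\qquad k^{(i)}=\Phi(f_i)_\mathfrak p.$$
Since $f_n=\lambda f(q^\alpha)$, no $f_i$ is constant and $k^{(n)}=k^{(0)}$. We read $i$ modulo $n$ and drop the subscript $\mathfrak p$ from weights. By 3.2(b), every $k^{(i)}\ge\mathbf 1$.

We have $k^{(i)}\preceq k^{(i-1)}$ in two situations: if $\mathfrak p_i\ne\mathfrak p$, by 3.4; and if $\mathfrak p_i=\mathfrak p$ and $k^{(i-1)}\ne\mathbf 1$, by 3.2(e).

Suppose first that no $k^{(i)}$ equals $\mathbf 1$. Then all the $k^{(i)}$ equal one vector $k$. At a step with $\mathfrak p_i=\mathfrak p$, Proposition 3.4 reads $\sum k_\theta h_\theta\preceq\sum b_\theta h_\theta$. This says that $k\le b$.

Suppose next that some $k^{(i)}=\mathbf 1$. Then $k^{(i)}\preceq b-\mathbf 1$. This inequality persists at every step, because 3.2(e) applies to weights with $\mathfrak p$-part $b-\mathbf 1$. So $k^{(0)}=b-\mathbf 1-\sum m_\theta h_\theta$ with integers $m_\theta\ge0$, and $w_\theta(k^{(0)}-\mathbf 1)=1-m_\theta$. By 2.2(2), either $k^{(0)}=\mathbf 1$ or all $m_\theta$ vanish. In both cases $k^{(0)}\le b$. ∎

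**4.3. Corollary.** *A non-zero ordinary form lies in $M_k(\mathfrak a)$ for exactly one $k$ such that $\mathbf 2\le k\le b$ and $k_\mathfrak p\ne\mathbf 2_\mathfrak p$ for all $\mathfrak p$.*

*Proof:* By 2.2(1) and (2), these conditions are equivalent to $0\le w_\theta(b-k)<1$ for all $\theta$. So exactly one such $k$ is congruent to $\Phi(f)$ modulo $\sum\mathbf Zh_\theta$. We have $\Phi(f)\le b$, also when $f$ is constant. Hence the integers
$$w_\theta(k-\Phi(f))=w_\theta(b-\Phi(f))-w_\theta(b-k)$$
exceed $-1$, and $\Phi(f)\preceq k$. ∎

**4.4. Remark.** The forms of [AG] live on the Rapoport locus, where the $H_\theta$ with $n_\theta=1$ are invertible. These invariants identify the $\omega_\theta$ within each block, and the other $H_\theta$ become the partial Hasse invariants of [AG]. So the filtration of [AG] is the vector of block sums of $\Phi(f)$.

## 5. The filtration of a product

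The divisor $Z_\theta$ of $H_\theta$ may be reducible, so we cannot simply add filtrations in a product. We show that they do add after a Hecke translation.

Put $Z_T=\bigcap_{\theta\in T}Z_\theta$. We use three facts from [RX]; see also [DK]. The $Z_\theta$ are smooth and proper and meet transversally. The bundle $\omega_\theta\otimes\omega_{\sigma^{-1}\theta}^{n_\theta}$ is torsion on $Z_\theta$. Some $\omega^k$ is ample. The next two lemmas are of a standard type; we include proofs that allow ramification.

**5.1. Lemma.** *Every component $C$ of $Z_\theta$ meets $Z_\Sigma$.*

*Proof:* Take $T\ni\theta$ maximal with $Y=C\cap Z_T$ non-empty. Then $Y$ is proper of dimension $g-|T|$, and $H_{\theta'}$ is invertible on $Y$ for $\theta'\notin T$. So on $Y$ we have $\omega_{\theta'}\cong\omega_{\sigma^{-1}\theta'}^{\pm n_{\theta'}}$ up to torsion, for every $\theta'$. Going around each $\Sigma_\mathfrak p$ shows that every $\omega_{\theta'}$ is torsion on $Y$. Thus $\dim Y=0$ and $T=\Sigma$. ∎

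**5.2. Lemma.** *$\mathrm{SL}_2(\mathbf A^p)$ acts transitively on the points of $\varprojlim X_N(\mathfrak a)$ above $Z_\Sigma$.*

*Proof:* Take such a point and the $\mathfrak p$-part of its Dieudonné module. Lift the Pappas–Rapoport filtrations to lattices, and move them by powers of Frobenius $F$ into one two-dimensional summand of the isocrystal. We get an increasing chain $(D_r)_{r\in\mathbf Z}$, with steps of length one and $F^{f_\mathfrak p}D_r=D_{r-e_\mathfrak pf_\mathfrak p}$. The vanishing of all the $H_\theta$ says that $\mathfrak pD_{r+2}=D_r$.

The stabilizer of this chain is an Iwahori subgroup. By Lang's theorem, the filtered Dieudonné module is unique up to isomorphism. It is supersingular, and the reduced norms of its automorphisms fill $O_\mathfrak p^\times$. It therefore remains unique when its polarization is included.

Now let $A,A'$ correspond to two such points. Both are supersingular, so the Skolem–Noether theorem gives an $L$-linear quasi-isogeny between them. The algebra $B=\mathrm{End}^0_L(A)$ is a totally definite quaternion algebra, and every totally positive element of $L$ is a reduced norm. So we may assume that the quasi-isogeny respects the polarizations.

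By weak approximation in the norm one group of $B$, we may also assume that it induces an isomorphism of filtered Dieudonné modules. It is then prime to $p$. The two level structures differ by an element of $\mathrm{GL}_2(\mathbf A^p)$, which has determinant one because the points lie on the same component. ∎

For a non-zero subspace $W\subset M_k(\mathfrak a)$, let $\Phi(W)$ be the least weight in which all of $W$ occurs. Some element of $W$ has this filtration, since $W$ is not a finite union of proper subspaces.

**5.3. Proposition.** *Let $W\subset M_k(\mathfrak a)$ and $W'\subset M_{k'}(\mathfrak a)$ be non-zero subspaces, with $W$ stable under $\mathrm{SL}_2(\mathbf A^p)$. Then the span $WW'$ of the products satisfies $\Phi(WW')=\Phi(W)+\Phi(W')$.*

*Proof:* We may take $k=\Phi(W)$ and $k'=\Phi(W')$. Fix $\theta$. Some $f\in W$ is non-zero on a component $C$ of $Z_\theta$, and some $f'\in W'$ is non-zero on a component $C'$. By 5.1 we can choose points $z,z'$ of the tower above $C\cap Z_\Sigma$ and $C'\cap Z_\Sigma$. By 5.2 some $\gamma$ carries $z'$ to $z$.

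Then $\gamma^*f$ and $f'$ have non-zero germs on the smooth variety $Z_\theta$ at $z'$. So their product is not divisible by $H_\theta$. ∎

## 6. Theta series

This section proves parts (2) and (3) of Theorem A.

**6.1. Proposition.** *Every $k$ with $\mathbf 1\le k\le b-\mathbf 1$ is the filtration of an ordinary form.*

*Proof:* Let $S$ be the set of $\mathfrak p$ with $k_\mathfrak p=(b-\mathbf 1)_\mathfrak p$. Let $k'$ equal $\mathbf 1$ above $S$ and $k$ elsewhere. Choose a totally positive $\beta\in O$ with valuation $1$ at the primes in $S$ and $0$ at the other primes above $p$.

Choose a CM quadratic extension $L'/L$ in which $\mathfrak p$ is inert if $k'_\mathfrak p=\mathbf 1_\mathfrak p$, and splits as $\mathfrak P\overline{\mathfrak P}$ otherwise. Extend each $\theta$ to an embedding $\tilde\theta$ of $L'$, inducing $\mathfrak P$ in the split case. For $m\ge3$ prime to $p$, consider
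$$f=\sum_{x\in1+mO_{L'}}\ \prod_\theta\tilde\theta(x)^{k'_\theta-1}\,q^{x\bar x}.$$
This is a classical theta series of weight $k'$. Its level is prime to $p$ because $L'/L$ is unramified above $p$. By the $q$-expansion principle it reduces to an element of $M_{k'}(O)$, also denoted $f$. Its coefficient $a_1$ is $1$.

So $\mathbf 1\le\Phi(f)\preceq k'$. By 2.2,
$$0\le w_\theta(\Phi(f)-\mathbf 1)\le w_\theta(k'-\mathbf 1)=1-w_\theta(b-\mathbf 1-k')<1 .$$
The integers $w_\theta(k'-\Phi(f))$ therefore vanish, and $\Phi(f)=k'$. By 3.3, $f(q^\beta)\in M(O)$ has filtration $k$.

Let $\pi\equiv1\pmod m$ generate a positive power of $\prod_{\rm split}\overline{\mathfrak P}\prod_{\rm inert}\mathfrak pO_{L'}$, and put $\alpha=\pi\bar\pi$. An element $x$ contributes to $f$ mod $p$ only if it is prime to every $\mathfrak P$. For such $x$, the condition $\beta x\bar x\in\alpha O_{(p)}$ is equivalent to $\pi\mid x$. Substituting $x=\pi y$ shows that $f(q^\beta)$ satisfies 4.1, with $\lambda=\prod\tilde\theta(\pi)^{k'_\theta-1}\neq0$. ∎

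**6.2. Lattices.** By a *lattice* we mean a free $O_{(p)}$-module $\Lambda$ of even rank, with a totally positive definite quadratic form $Q:\Lambda\to O_{(p)}$. It is *unimodular* if the pairing $Q(x+y)-Q(x)-Q(y)$ is perfect. Write $\Lambda(\beta)$ for $(\Lambda,\beta Q)$.

Let $W(\Lambda)$ be the space of series $\sum_{x\in\Lambda}\xi(x)q^{Q(x)}$, where $\xi:\Lambda\otimes\mathbf A^p\to\mathbf F$ is locally constant with compact support. Then
$$W(\Lambda\perp\Lambda')=W(\Lambda)W(\Lambda').$$
These series are reductions of classical theta series. The group $\mathrm{SL}_2(\mathbf A^p)$ acts on those through the Weil representation, which preserves $p$-integral functions.

If $\Lambda$ is unimodular and binary, the classical series have weight one and level prime to $p$. So $W(\Lambda)$ is a stable subspace of $M_{\mathbf 1}(O)$. It contains non-constant series, and hence $\Phi(W(\Lambda))=\mathbf 1$ as in 6.1.

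**6.3. Proposition.** *The weight $b$ is the filtration of an ordinary form.*

*Proof:* Choose a CM extension $L'/L$ in which every $\mathfrak p\mid p$ is inert, and let $\Lambda=O_{L',(p)}$ with its norm form. Choose a totally positive $\beta\in O$ of valuation $1$ at every $\mathfrak p\mid p$. By 3.3, $\Phi_O(W(\Lambda(\beta)))=b-\mathbf 1$. By 5.3, some $f\in W(\Lambda\perp\Lambda(\beta))$ has filtration $b$.

At each $\mathfrak p\mid p$, the valuation of $x\bar x+\beta y\bar y$ is $\min(2v_\mathfrak p(x),2v_\mathfrak p(y)+1)$. So this number lies in $p^{2r}O_{(p)}$ exactly when $p^r$ divides both $x$ and $y$. Choose $r\ge1$ such that the function $\xi$ defining $f$ is invariant under multiplication by $p^r$. Then $a_{p^{2r}\nu}=a_\nu$ for all $\nu\in O_{(p)}$. ∎

**6.4. Proposition.** *Let $p=2$ and $1\le j\le e_\mathfrak p$. Then $\varphi_\mathfrak p^j(\mathbf 1)$ is the filtration of an ordinary form.*

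*Proof:* Let $\beta\in O$ be totally positive, a uniformizer at $\mathfrak p$ and a unit at the other primes above $2$. Choose a CM extension $L'/L$ that is inert at those other primes, and is given at $\mathfrak p$ by the Eisenstein polynomial $X^2+\beta^jX+\beta$. Let $\Lambda=O_{L',(2)}$. At $\mathfrak p$ its norm form is equivalent to $x^2+\beta^jxy+\beta y^2$, whose bilinear form is $\beta^j$ times a perfect one.

The theta series of $\Lambda$ have weight one and a quadratic character at $2$, which is trivial mod $2$. Restricting them to the Igusa tower ([Ka, §1.10], [AG, 11.13]) gives forms of weight one mod $2$ on the ordinary locus. So $W(\Lambda)\subset M(O)$, compatibly with $\mathrm{SL}_2(\mathbf A^p)$. No prime above $2$ splits in $L'$, so these forms are ordinary, as in 6.3. By 4.3 they lie in a single $M_k(O)$. Put $\kappa=\Phi(W(\Lambda))$.

The module $\Lambda_\mathfrak p\perp\Lambda_\mathfrak p(-1)\perp\Lambda_\mathfrak p$ is the direct sum of
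$$\{(x,x,0)\},\qquad\{(0,y,y)\},\qquad\{(z,z,z)\}.$$
The first two summands are totally isotropic. Together they form $\mathbf H(\beta^j)$, where $\mathbf H$ is hyperbolic of rank four. The third is orthogonal to them and isometric to $\Lambda_\mathfrak p$.

Choose a totally positive $u\in O$, prime to $2$, with $-u$ a square at $\mathfrak p$. In the space of $\Lambda\perp\Lambda(u)$, let $\Lambda'$ be a lattice isometric to $\mathbf H(\beta^j)$ at $\mathfrak p$ and equal to $\Lambda\perp\Lambda(u)$ at the other primes above $2$. Then
$$\Lambda\perp\Lambda(u)\perp\Lambda\cong\Lambda'\perp\Lambda .$$
Indeed, these lattices lie in the same space and are locally isometric. The local isometries can be given determinant one using conjugation on $\Lambda$, and weak approximation in the special orthogonal group applies.

The unimodular lattice $\Lambda'(\beta^{-j})$ over the semilocal ring $O_{(2)}$ is an orthogonal sum of two binary ones. So $\Phi(W(\Lambda'))=2\varphi_\mathfrak p^j(\mathbf 1)$, by 6.2, 5.3 and 3.3. Applying 5.3 to the displayed isometry gives $3\kappa=2\varphi^j_\mathfrak p(\mathbf 1)+\kappa$. ∎

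*Proof of Theorem A:* Part (1) is 4.2, and part (2) is 6.1 with 6.3. If $L_\mathfrak p=\mathbf Q_p$, part (2) gives all of $1,\dots,p+1$. If $O/\mathfrak p=\mathbf F_2$, put $e=e_\mathfrak p$. The cone is then $k_1\le\dots\le k_e\le2k_1$. Its points in the box are $b_\mathfrak p$ and the vectors
$$\varphi_\mathfrak p^j(\mathbf 1)_\mathfrak p=(1,\dots,1,\underbrace{2,\dots,2}_{j}),\qquad0\le j\le e .$$
All occur, by part (2) and 6.4. ∎

**6.5. Example: the totally ramified case.** In the notation of [AG], a non-constant ordinary form has filtration $\Psi^a$ with $g\le a\le2g+p-1$. Both ends are attained.

The form $f$ in 6.1 for $k=\mathbf 1$ is fixed by a power of $U$ and has no constant term. So the span of its $U$-translates contains a non-constant ordinary eigenform. If $g\ge p+2$, its $q$-expansion occurs in no weight in $[2,p+1]$.

**6.6. Question.** Does Theorem A(3) hold for every $\mathfrak p$? For unramified $\mathfrak p$, our constructions miss only the vectors with some, but not all, entries equal to $p+1$.

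## 7. Serre's and Katz's $p$-adic modular forms

**7.1. Notation.** Fix $N\ge4$ prime to $p$ and a polarization module. Let $R$ be the ring of integers of a finite extension of $\mathbf Q_p$ containing the conjugates of $L$ and the $N$-th roots of unity. Let $\varpi$ be a uniformizer. Let $\pi:X^{\rm tor}\to X^*$ be the map from a toroidal to the minimal compactification of the moduli scheme of level $\mu_N$ used in [AG].

For a continuous character $\chi:\Gamma\to R^\times$, let $K_\chi$ be the module of Katz forms of weight $\chi$ over $R$, that is, of $\chi$-eigenfunctions on the Igusa tower. Let $K^0_\chi$ consist of those vanishing at all cusps.

For $\chi\in\widehat{\mathbb X}$, let $S_\chi\subset K_\chi$ be the module of Serre forms, the uniform limits of classical forms whose weights tend to $\chi$. Convergence of $q$-expansions is the same as convergence on the Igusa tower [AG, 11.9].

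**7.2. The cusps.** We recall the description of the boundary in [Ra], [Ch], [Dim]. A cusp $c$ has an index lattice $\mathfrak b_c$ and a *unit group* $E_c$, formed by the diagonal entries of its stabilizer. Always $E\subset E_c$, with equality at the unramified cusps.

Let $\mathcal L_n$ be the line bundle of $\chi$-eigenfunctions on the ordinary locus of $X^{\rm tor}$ mod $\varpi^n$. The completed stalk of $\pi_*\mathcal L_n$ at $c$ consists of the series over $R/\varpi^n$
$$\sum_{\nu\in\mathfrak b_c^+\cup\{0\}}a_\nu q^\nu,\qquad a_{u^2\nu}=\chi(u)\zeta(u,\nu)a_\nu\quad(u\in E_c).\tag{7.2.1}$$
Here $\zeta(u,\nu)$ is an $N$-th root of unity independent of $\chi$ and $n$, and $\zeta(u,0)=1$. The same description holds over $R$ for $\pi_*\omega^k$.

The stabilizer in $E_c$ of a non-zero index is $E_c\cap\{\pm1\}$. If $-1\in E_c$, the level group has an element of trace $-2$, so $N=4$ and $p$ is odd. In all cases the stabilizer has order prime to $p$. Therefore *every solution of (7.2.1) mod $\varpi^n$ with $a_0=0$ lifts to a solution over $R$.*

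**7.3. Proposition.** *For every continuous $\chi$, the constant terms give an exact sequence*
$$0\to K_\chi^0\to K_\chi\to\bigoplus_{c:\ \chi(E_c)=1}R\to0 .$$

*Proof:* Let $\mathcal C_n\subset\pi_*\mathcal L_n$ be the subsheaf of sections with zero constant terms. By (7.2.1) the quotient is supported at the cusps. Its stalk at $c$ is
$$I_{c,n}=\{a\in R/\varpi^n:\ \chi(u)a=a\text{ for all }u\in E_c\}.$$
The ordinary locus of $X^*$ mod $\varpi^n$ is affine, so
$$0\to H^0(\mathcal C_n)\to H^0(\pi_*\mathcal L_n)\to\bigoplus_cI_{c,n}\to0$$
is exact. By 7.2, $\mathcal C_{n+1}\to\mathcal C_n$ is surjective, and hence so is the map on global sections. The sequence thus stays exact in the inverse limit.

By Koecher's principle the middle limit is $K_\chi$. Finally, $\varprojlim I_{c,n}$ is $R$ if $\chi(E_c)=1$, and is $0$ otherwise. ∎

**7.4. Theorem.** *Let $\chi\in\widehat{\mathbb X}$. If $\chi\in\mathcal P$, then $S_\chi=K_\chi$. Otherwise $S_\chi=K^0_\chi$.*

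*Proof:* Let $f\in K_\chi$, and suppose that $f$ is cuspidal or that $\chi\in\mathcal P$. Then $f\in S_\chi$ by [AG, 11.12]; we recall the argument. Given $n$, choose an algebraic weight $k\equiv\chi\pmod{\varpi^n}$. If $\chi\in\mathcal P$, choose $k$ parallel and equal to $\chi$ on $O^\times$. This is possible because both take values $\pm1$ there.

Let $\tilde h$ lift a power of the Hasse invariant to an ample bundle on $X^*$, and let $Y$ be the affine open set where $\tilde h$ is invertible. By 7.2, $f$ mod $\varpi^n$ lifts locally to $\pi_*\omega^k$. So it lifts to a section $f_n$ over $Y$. For large $m$, the form $f_n\tilde h^{p^m}$ is classical, and it is congruent to $f$ mod $\varpi^n$, with weight congruent to $\chi$. Hence $f\in S_\chi$.

Now let $\chi\notin\mathcal P$, and let $f\in S_\chi$ be the limit of classical forms $f_i$. Since $\mathcal P$ is closed, the weight of $f_i$ is not parallel for large $i$. Such a weight is non-trivial on $E$ [AG, 11.11], and so on every $E_c$. Thus $f_i$ is cuspidal, and so is $f$. ∎

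Theorem B follows from 7.3 and 7.4, because $\chi$ is trivial on some $E_c$ exactly when it is trivial on $E$.

## 8. The exceptional weights

**8.1. The structure of $\widehat{\mathbb X}$.** Let $T$ be the group of characters of $\prod_{\mathfrak p\mid p}(O/\mathfrak p)^\times$, and $T_0$ the subgroup generated by the Teichmüller lift of the norm. Let $\langle\cdot\rangle$ be the projection $R^\times\to1+\varpi R$. For $a\in\mathbf Z_p^\Sigma$, put $\chi_a=\prod_\theta\langle\theta(\cdot)\rangle^{a_\theta}$.

The map $(\eta,a)\mapsto\eta\chi_a$ is injective, by the independence of the embeddings. The algebraic weights are dense in its source, since they surject onto $T$ and $p\nmid|T|$. So, as in [AG, §4],
$$\widehat{\mathbb X}=T\times\mathbf Z_p^\Sigma,\qquad\mathcal P=T_0\times\mathbf Z_p\mathbf 1 .$$
Consider the condition

**(W)** *if $a\in\mathbf Z_p^\Sigma$ and $\sum_\theta a_\theta\log_p\theta(u)=0$ for all $u\in O^\times$, then $a\in\mathbf Z_p\mathbf 1$.*

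Leopoldt's conjecture is the same statement with coefficients in $\overline{\mathbf Q}_p$. It implies (W), and is equivalent to it when $p$ splits completely.

**8.2. Proposition.**

1. *If (W) holds, the exceptional weights are exactly the $\eta\langle\mathrm{Nm}\rangle^z$ with $z\in\mathbf Z_p$, $\eta\in T\smallsetminus T_0$ and $\eta(E)=1$. These weights are exceptional whether or not (W) holds.*
2. *If (W) fails, some $\chi_a$ is exceptional at every level.*
3. *If $T\ne T_0$, exceptional weights exist for some $N$. This applies whenever $p$ is odd and not totally ramified.*

*Proof:* The character $\eta\chi_a$ is trivial on $E$ if and only if both factors are, and the norm is trivial on $E$. Taking logarithms gives (1).

If $a$ violates (W), then $\chi_a(O^\times)$ consists of roots of unity in $1+\varpi R$. So $\chi_{p^ma}$ is exceptional for large $m$.

For (3), by [Che] we can choose $N$ prime to $p$ such that every element of $E$ is a $|T|$-th power of a unit. ∎

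**8.3. Example.** Let $L=\mathbf Q(\sqrt5)$ and $N=4$. Then $E$ is generated by $\bigl(\frac{1+\sqrt5}2\bigr)^6$, which is a square. Let $p$ split in $L$, for example $p=11$. The quadratic residue character at one prime above $p$ is exceptional. So some Katz form of that weight is not a Serre form.

**8.4. Theorem.** *Condition (W) holds if only one prime of $L$ lies above $p$. It also holds if two primes lie above $p$ and $p$ splits in no quadratic subfield of $L$.*

We use two transcendence theorems. By Brumer [Br], the $p$-adic logarithms of multiplicatively independent algebraic units are linearly independent over $\overline{\mathbf Q}$. By Roy [Ro, Cor. 1] (see also [Ma, §2.2]), an $l\times m$ matrix has rank at least $lm/(l+m)$ if its entries are $\overline{\mathbf Q}$-linearly independent elements of the $\overline{\mathbf Q}$-span of $p$-adic logarithms of algebraic numbers.

Combining such bounds with the Galois action on units goes back to Ax, Brumer and Laurent [La]. Here we can use in addition that the relations in (W) are stable under a decomposition group.

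*Proof:* Let $K$ be the Galois closure of $L$, with $G=\mathrm{Gal}(K/\mathbf Q)$ and $H=\mathrm{Gal}(K/L)$. Let $D\subset G$ be the decomposition group of $K\subset\overline{\mathbf Q}_p$. Its orbits on $G/H$ correspond to the $s$ primes of $L$ above $p$.

Choose a unit $\epsilon$ of $K$ whose conjugates generate a subgroup of finite index. Put $\ell(x)=\log_p(x\epsilon)$ for $x\in G$, and extend $\ell$ linearly. By Brumer's theorem, the only $\overline{\mathbf Q}$-linear relations among the $\ell(x)$ are multiples of $\sum\ell(x)=0$.

For an irreducible representation $\rho$ of $G$ over $\overline{\mathbf Q}$, put
$$A_\rho=\frac{\dim\rho}{|G|}\sum_{x\in G}\ell(x)\rho(x^{-1}),\qquad\text{so that}\qquad\ell(y)=\sum_\rho\mathrm{tr}\bigl(A_\rho\rho(y)\bigr).$$
If $\rho$ is non-trivial, no non-zero matrix coefficient of $\rho$ is constant. So the entries of $A_\rho$ are linearly independent over $\overline{\mathbf Q}$.

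Suppose $a$ violates (W), and put $\tilde a=\sum_{x\in G}a_{x|_L}\,x$. Applying the relation to norms from $K$ gives $\ell(\tilde ay)=0$ for all $y\in G$. The coefficients of $\tilde a$ lie in $\mathbf Q_p$, so conjugating gives $\ell(d\tilde ay)=0$ for all $d\in D$. Therefore
$$A_\rho\,\rho(d)\rho(\tilde a)=0\qquad\text{for all }\rho\text{ and all }d\in D .$$

Since $a$ is not parallel, $\rho(\tilde a)\ne0$ for some non-trivial $\rho$, of dimension $n$ say. As $\tilde a$ is right $H$-invariant, $\rho^H\ne0$. The last equation shows that $\ker A_\rho$ contains an irreducible $D$-module $\tau\otimes\overline{\mathbf Q}_p$. Let $t=\dim\tau$, and let $m$ be the multiplicity of $\tau$ in $\rho$. Then $n\ge mt$. Also $m\le st$, because $\rho$ embeds in $\overline{\mathbf Q}[G/H]$.

Take $\overline{\mathbf Q}$-bases $(v_j)$ of $\tau$ and $(\phi_i)$ of $\mathrm{Hom}_D(\tau,\rho)$. The vectors $\phi_i(v_j)$ are linearly independent. So the $nt\times m$ matrix whose $i$-th column is $(A_\rho\phi_i(v_j))_j$ has linearly independent entries. It has non-zero kernel, by the choice of $\tau$. Roy's theorem gives $ntm/(nt+m)\le m-1$, that is,
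$$nt\le m(m-1).$$
Hence $t^2\le m-1\le st-1$. This is impossible if $s=1$.

If $s=2$, it forces $t=1$ and $m=n=2$, so $D$ acts on $\rho$ by scalars. The $G$-orbit of a line in $\rho^H$ is then a quotient of $G/H$ on which $D$ acts trivially. It has at most two elements, and exactly two since $\rho$ is irreducible. The stabilizer of the line has index two and contains $H$ and $D$. Its fixed field is a quadratic subfield of $L$ in which $p$ splits. ∎

**8.5. Remark.** According to [VP], OpenAI announced a proof of the $p$-adic Schanuel conjecture in December 2026. That conjecture implies Leopoldt's, and would make the list in 8.2(1) complete for all $L$ and $p$. We have not checked the announcement and do not use it.
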